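\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\exm}{\operatorname{ex}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cp}{\mathbin{\square}}

\title{All cubical graphs have saturation density zero\\ in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_n$ is $F$-saturated if it has no copy of $F$ but gains one when any other edge of $Q_n$ is added. Let $\sat(Q_n,F)$ be the least number of edges in such a subgraph. Johnson and Pinto proved that $\sat(Q_n,F)$ is a vanishing fraction of the $n2^{n-1}$ edges of $Q_n$ when $F$ is a fixed subcube, and Morrison, Noel and Scott improved their bound to $O(2^n)$. Both constructions are specific to subcubes, and they leave open whether some other forbidden subgraph of a hypercube forces every saturated graph to have positive density.

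We show that none does. Every graph $F$ that has an edge and embeds in some hypercube satisfies $\sat(Q_n,F)=O(n^{2/3}2^n)$, and the same bound holds for every finite family of such graphs. In particular, the exponent does not depend on what is forbidden.
\end{abstract}

\noindent{\bf Keywords} saturation numbers, hypercube, Cartesian products, BCH codes

\noindent{\bf AMS subject classification} 05C35, 05D99

\section{Introduction}

Let $\cF$ be a family of graphs, each with at least one edge. A graph is \emph{$\cF$-free} if none of its subgraphs is isomorphic to a member of $\cF$. A spanning subgraph $G$ of a host graph $\Gamma$ is \emph{$\cF$-saturated} in $\Gamma$ if $G$ is $\cF$-free and $G+e$ is not $\cF$-free for any $e\in E(\Gamma)\setminus E(G)$. The smallest and largest numbers of edges in such a graph are denoted $\sat(\Gamma,\cF)$ and $\exm(\Gamma,\cF)$, and we write $F$ in place of $\{F\}$. Our host is the hypercube $Q_n$, whose vertices are the elements of $\F_2^n$ and whose $n2^{n-1}$ edges join the pairs that differ in one coordinate. A graph is \emph{cubical} if it is a subgraph of some hypercube. Forbidding a graph that is not cubical has no effect.

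The study of saturation numbers goes back to Erd\H{o}s, Hajnal and Moon \cite{ehm}; see \cite{survey} for a survey. For several hosts there is an upper bound that holds whatever graph is forbidden. K\'aszonyi and Tuza \cite{kt} proved that $\sat(K_n,\cF)=O(n)$ for every $\cF$. Pikhurko \cite{pik} extended this to finite families of uniform hypergraphs, and Diskin, Hoshen and Zhukovskii \cite{dhz} obtained the bound $O(n\log n)$ for every forbidden graph when the host is a dense random graph.

In the hypercube, most of the work concerns forbidden subcubes. Choi and Guan \cite{cg} constructed $Q_2$-saturated graphs with a fraction $1/4+o(1)$ of the edges of $Q_n$, and Santolupo conjectured that this is optimal (see \cite{jp}). Johnson and Pinto \cite{jp} disproved the conjecture by showing that $\sat(Q_n,Q_m)=O(n^{1-a_m}2^n)$ for all $m\ge2$, where $a_m=1/(7\cdot3^{m-2})$. They also proved that $\sat(Q_n,Q_2)=O(2^n)$, which Morrison, Noel and Scott \cite{mns} extended to every fixed $Q_m$. Gandhi and Kim \cite{gk} gave bounds for trees and for certain graphs with a cut edge.

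For other graphs one can use the inequality $\sat(Q_n,F)\le\exm(Q_n,F)$. This gives $o(n2^n)$ for the even cycles of length $8$ or at least $12$ \cite{chung,fo}, and more generally for graphs with a partite representation \cite{conlon}. However, $\exm(Q_n,F)$ has order $n2^n$ whenever $F$ contains a cycle of length $4$, $6$ or $10$ \cite{chung,gm}, and there are cubical graphs of arbitrarily large girth whose Tur\'an density in the hypercube is arbitrarily close to $1$ \cite{ap}. To our knowledge, no bound of the form $o(n2^n)$ was known for the saturation number of an arbitrary cubical graph.

We prove that $\sat(Q_n,F)=O(n^{2/3}2^n)$ for every cubical graph $F$ with an edge. The proof uses an auxiliary graph of the following kind. Let $v\ge3$, and let $C$ be a subspace of $\F_2^b$ in which every nonzero vector has Hamming weight greater than $v$. The \emph{quotient} $Q_b/C$ has vertex set $\F_2^b/C$, and two cosets are adjacent if they contain adjacent vertices of $Q_b$. It is a simple $b$-regular graph. We call a spanning subgraph $X$ of such a quotient a \emph{$(v,\alpha)$-sieve of dimension $b$} if it has the following two properties.
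\begin{enumerate}
\item $X$ has no cycle of length at most $v$.
\item For every $S\subseteq V(X)$ with $|S|\ge\alpha|V(X)|$, the induced subgraph $X[S]$ contains every tree with at most $v$ vertices.
\end{enumerate}
The quotient is essential. Since $Q_b$ is bipartite, none of its spanning subgraphs has the second property with $\alpha\le1/2$.

Like Johnson and Pinto \cite{jp}, we induct on the dimension of a cube containing the forbidden graph, and we finish a partial construction by adding edges greedily. Both \cite{jp} and \cite{mns} use Hamming codes as dominating sets. Here a code is used instead to form a quotient, in which we show that every greedy completion is sparse.

Section 2 turns sieves into saturated graphs and then constructs the sieves. Section 3 describes the limits of the method and some problems that remain open.

\section{New results}

Our main result is the following.

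\begin{thm}\label{main}
Let $m\ge1$ and $v\ge3$, and let $\cF$ be a nonempty family of subgraphs of $Q_m$, each with at least one edge and at most $v$ vertices. For all sufficiently large $n$,
\[
\sat(Q_n,\cF)\le 4m\,(vn)^{2/3}\,2^n .
\]
In particular, $\sat(Q_n,F)/e(Q_n)=O(n^{-1/3})$ for every cubical graph $F$ with an edge.
\end{thm}

We first bound the saturation number of a family of connected graphs in terms of a sieve. We then show that good sieves exist, and finally we allow disconnected graphs.

Two elementary facts will be used. First, a graph with $s\ge1$ vertices and at least $vs$ edges contains every tree with at most $v$ vertices. Indeed, repeatedly deleting vertices of degree less than $v$ leaves a nonempty subgraph of minimum degree at least $v$, in which the tree can be embedded greedily.

The second fact concerns the Cartesian product $A\cp B$. This graph has vertex set $V(A)\times V(B)$, and two vertices are adjacent if they agree in one coordinate and are adjacent in the other. For a subgraph $F$ of $A\cp B$, let $F_A$ be the subgraph of $A$ formed by the first coordinates of the vertices of $F$ and the images of the edges of $F$ that change the first coordinate. Define $F_B$ in the same way. Then $F\subseteq F_A\cp F_B$. If $F$ is connected and has at most $v$ vertices, then the same is true of $F_A$ and $F_B$.

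\begin{thm}\label{reduction}
Suppose that there is a $(v,\alpha)$-sieve of dimension $b$. Let $\cF$ be a family of connected graphs, each with at least one edge and at most $v$ vertices, such that some member of $\cF$ is a subgraph of $Q_m$. For every $n\ge mb$, there is an $\cF$-saturated subgraph of $Q_n$ with average degree at most
\[
2v+(m-1)(\alpha n+b).
\]
\end{thm}

\begin{proof}
We use induction on $m$. If some member of $\cF$ is a tree, then every $\cF$-free graph has average degree less than $2v$, so any $\cF$-saturated subgraph of $Q_n$ will do. This covers the case $m=1$. We may therefore assume that $m\ge2$ and that no member of $\cF$ is a tree.

Let $\cF'$ be the family of connected graphs $H$ with at most $v$ vertices for which there is a tree $T$ with at most $v$ vertices such that $H\cp T$ contains a member of $\cF$. The one-vertex graph is not in $\cF'$, because every connected subgraph of a tree is a tree. So every member of $\cF'$ has an edge. Some $F\in\cF$ is a subgraph of $Q_m=Q_{m-1}\cp K_2$. Its projection to $K_2$ is a tree, so its projection to $Q_{m-1}$ belongs to $\cF'$. Since $n-b\ge(m-1)b$, the induction hypothesis gives an $\cF'$-saturated subgraph $G'$ of $Q_{n-b}$ with average degree
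\[
d'\le 2v+(m-2)(\alpha n+b).
\]

Let $X$ be the sieve, let $Y=Q_b/C$ be the quotient that it spans, and put $N=|V(Y)|$. For now we work in the host graph $\Gamma=Q_{n-b}\cp Y$. Its spanning subgraph $G'\cp X$ is $\cF$-free. To see this, suppose that it contains a copy $F$ of a member of $\cF$. The projection $F_X$ is a connected subgraph of $X$ with at most $v$ vertices, so it is a tree by the first property of a sieve. Since $F\subseteq F_{G'}\cp F_X$, the projection $F_{G'}$ belongs to $\cF'$. This is impossible because $G'$ is $\cF'$-free.

Add edges of $\Gamma$ to $G'\cp X$, in any order, until we reach a graph $G$ that is $\cF$-saturated in $\Gamma$. For each edge $h=uu'$ of $Q_{n-b}$ that is not in $G'$, let
\[
S_h=\{y\in V(Y) : (u,y)(u',y)\in E(G)\}.
\]
We claim that $|S_h|<\alpha N$. Since $G'$ is saturated, $G'+h$ contains some $H\in\cF'$, and there is a tree $T$ with at most $v$ vertices such that $H\cp T$ contains a member of $\cF$. By the definition of $S_h$, the graph $G$ contains $(G'+h)\cp X[S_h]$. If $|S_h|\ge\alpha N$, then $X[S_h]$ contains $T$ by the second property of a sieve. Then $G$ contains $H\cp T$, although $G$ is $\cF$-free. This proves the claim.

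An edge of $G$ projects to an edge of $G'$, to another edge of $Q_{n-b}$, or to an edge of $Y$. Counting these three kinds separately gives
\[
e(G)\le N\,e(G')+\alpha N\,(n-b)2^{n-b-1}+2^{n-b}\,\frac{Nb}{2}.
\]
As $G$ has $2^{n-b}N$ vertices, its average degree is at most $d'+\alpha n+b$, which is within the required bound.

It remains to pass from $\Gamma$ to $Q_n$. Let $\pi:Q_n=Q_{n-b}\cp Q_b\to\Gamma$ be the quotient map, and let $\widetilde G$ be the spanning subgraph of $Q_n$ consisting of the edges whose images lie in $G$. Every vertex of $\Gamma$ has $|C|$ preimages, and $\pi$ maps the edges at each vertex bijectively onto the edges at its image. Hence $\widetilde G$ and $G$ have the same average degree. By the choice of $C$,
\begin{equation}\label{far}
\text{distinct vertices of $Q_n$ with the same image are at distance greater than $v$.}
\end{equation}
Thus $\pi$ is injective on every connected subgraph with at most $v$ vertices. A copy of a member of $\cF$ in $\widetilde G$ would therefore give one in $G$, so $\widetilde G$ is $\cF$-free.

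Now let $\tilde e$ be an edge of $Q_n$ that is not in $\widetilde G$, and put $e=\pi(\tilde e)$. Then $G+e$ contains a copy $F$ of a member of $\cF$, and this copy uses $e$. Choose a spanning tree of $F$ that contains $e$, and lift it to $Q_n$ one edge at a time, starting with $\tilde e$. Let $\varphi(x)$ denote the resulting lift of $x\in V(F)$. The map $\varphi$ is injective, since $\pi(\varphi(x))=x$. If $xy$ is an edge of $F$ outside the tree, then $\varphi(x)$ has a neighbor $z$ with $\pi(z)=y$. The vertices $z$ and $\varphi(y)$ are joined by a walk of length at most $v$, so $z=\varphi(y)$ by \eqref{far}. Hence $\varphi$ embeds $F$ in $Q_n$. It sends $e$ to $\tilde e$, and it sends every other edge of $F$ to a preimage of an edge of $G$. So $\widetilde G+\tilde e$ contains a copy of $F$, and $\widetilde G$ is $\cF$-saturated.
\end{proof}

Next we construct the sieves. For $C$ we take a binary BCH code \cite{ms}, and we remove the short cycles from the quotient with the Lov\'asz Local Lemma. This use of the local lemma follows Spencer's lower bounds for Ramsey numbers \cite{spencer}; see \cite{bfk} for a related application to subgraphs of expanders. We need the following two standard results.

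\medskip\noindent\emph{Weil's bound} \cite[Theorem 5.38]{ln}. Let $q$ be a power of $2$, and let $\Tr:\F_q\to\F_2$ be the trace. If $f\in\F_q[x]$ has odd degree $d$, then $\bigl|\sum_{x\in\F_q}(-1)^{\Tr f(x)}\bigr|\le(d-1)\sqrt q$.

\medskip\noindent\emph{The local lemma} \cite[Lemma 5.1.1]{as}. Consider finitely many events, each determined by a specified subset of a collection of independent random variables. Write $E\sim E'$ if $E$ and $E'$ are distinct events whose subsets intersect. If there are weights $w_E\in(0,1)$ such that $\Pr(E)\le w_E\prod_{E'\sim E}(1-w_{E'})$ for every $E$, then with positive probability none of the events occurs.

\begin{lem}\label{sieve}
Fix $v\ge3$. For every sufficiently large power $q$ of $2$, there is a $(v,5v/\sqrt q)$-sieve of dimension $q-1$.
\end{lem}

\begin{proof}
Put $b=q-1$, and index the coordinates of $\F_2^b$ by the nonzero elements of $\F_q$. For $x\in\F_q\setminus\{0\}$, let
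\[
g_x=(x,x^3,\dots,x^{2v-1})\in\F_q^{\,v}.
\]
Let $C$ be the kernel of the $\F_2$-linear map $\F_2^b\to\F_q^{\,v}$ that sends the unit vector indexed by $x$ to $g_x$. Suppose that a nonzero vector of $C$ has support $A$ with $|A|\le2v$. Then $\sum_{x\in A}x^j=0$ for every odd $j$ with $1\le j\le2v-1$, and hence, by squaring, for every $j$ with $1\le j\le2v$. This contradicts the nonsingularity of the Vandermonde matrix $(x^j)_{x\in A,\,1\le j\le|A|}$. So every nonzero vector of $C$ has weight greater than $2v$.

Let $Y$ be the Cayley graph of the additive group $\F_q^{\,v}$ with generators $g_x$. It is $b$-regular and has $N=q^v$ vertices. Its eigenvalues are
\[
\lambda_c=\sum_{x\ne0}(-1)^{\Tr(c_1x+c_2x^3+\dots+c_vx^{2v-1})},\qquad c\in\F_q^{\,v}.
\]
For $c\ne0$ the polynomial in the exponent has odd degree at most $2v-1$, so Weil's bound gives $|\lambda_c|\le(2v-2)\sqrt q+1\le2v\sqrt q$. This is less than $b$ for large $q$. Thus $Y$ is connected, the linear map above is onto, and $Y$ is isomorphic to $Q_b/C$.

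Let $s=\lceil5vN/\sqrt q\,\rceil$, and let $S$ be a set of $s$ vertices of $Y$. Write $e_Y(S)$ for the number of edges of $Y$ inside $S$. Decomposing the indicator vector of $S$ into a constant vector and a vector orthogonal to it gives $2e_Y(S)\ge bs^2/N-2v\sqrt q\,s$. Since $bs/N\ge4v\sqrt q$ for $q\ge5$, we obtain
\begin{equation}\label{dense}
e_Y(S)\ge v\sqrt q\,s .
\end{equation}

Call a cycle of $Y$ \emph{short} if its length is at most $v$. The generators that a short cycle uses an odd number of times form the support of a vector in $C$ of weight at most $v$, so there are no such generators. A short cycle therefore has length $2j$ with $2\le j\le v/2$, and it uses at most $j$ distinct generators. To specify such a cycle through a given edge, it suffices to choose $j-1$ further generators and then a sequence of $2j$ steps, each using one of the $j$ generators. So each edge lies in at most $j^{2j}q^{j-1}$ short cycles of length $2j$.

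Form $X$ by keeping each edge of $Y$ independently with probability $p=(\ln q)^2/\sqrt q$. We consider two kinds of events. For each short cycle $D$, let $E_D$ be the event that all its edges are kept, and give it weight $w_D=2p^{|D|}=2\Pr(E_D)$. For each set $S$ of $s$ vertices, let $E_S$ be the event that $X[S]$ has fewer than $vs$ edges. By \eqref{dense}, the expected number of edges in $X[S]$ is
\[
\mu_S=p\,e_Y(S)\ge vs(\ln q)^2\ge2vs .
\]
The Chernoff bound gives $\Pr(E_S)\le\exp(-\mu_S/8)$. Give this event weight $w_S=\exp(-\mu_S/16)$.

As $q\to\infty$, the total weight of the short cycles through any one edge is at most
\[
\eta=\sum_{2\le j\le v/2}2j^{2j}q^{j-1}p^{2j}=O\!\left(\frac{(\ln q)^{2v}}{q}\right)=o(p).
\]
The total weight of all the events $E_S$ is
\[
\sigma=\sum_S w_S\le N^s\exp\!\left(-\frac{vs(\ln q)^2}{16}\right)=\exp\!\left(vs\ln q-\frac{vs(\ln q)^2}{16}\right)=o(1).
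\]
All weights are at most $1/2$ for large $q$, and $1-w\ge\exp(-2w)$ for $0\le w\le1/2$. So if an event $E$ is determined by $t$ edges, then
\[
\prod_{E'\sim E}(1-w_{E'})\ge\exp(-2t\eta-2\sigma).
\]
For $E=E_D$ we have $t\le v$, so the product is at least $1/2$ for large $q$. For $E=E_S$ we have $t=\mu_S/p$. For large $q$, both $t\eta$ and $\sigma$ are then at most $\mu_S/64$, so the product is at least $\exp(-\mu_S/16)$. The hypothesis of the local lemma holds in both cases, and we may choose $X$ so that none of the events occurs.

This graph $X$ has no cycle of length at most $v$. Every set of at least $5vN/\sqrt q$ vertices contains $s$ vertices that span at least $vs$ edges of $X$, so it induces a subgraph containing every tree with at most $v$ vertices.
\end{proof}

We can now choose the parameters and treat disconnected graphs.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be the power of $2$ with $(vn)^{2/3}\le q<2(vn)^{2/3}$, and put $b=q-1$ and $\alpha=5v/\sqrt q$. Then $\alpha n+b\le7(vn)^{2/3}$, and $n\ge mb$ for large $n$. By Theorem \ref{reduction} and Lemma \ref{sieve}, every nonempty family $\cB$ of connected subgraphs of $Q_m$, each with at least one edge and at most $v$ vertices, satisfies
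\begin{equation}\label{connected}
\sat(Q_n,\cB)\le\Bigl(v+\tfrac72(m-1)(vn)^{2/3}\Bigr)2^n
\end{equation}
for large $n$.

Call a graph a \emph{piece} if it has an edge and is a component of a member of $\cF$. Up to isomorphism there are finitely many pieces. Call a set $\cA$ of pieces \emph{safe} if every member of $\cF$ has a component with an edge that is not a subgraph of any graph in $\cA$. The empty set is safe. Fix a maximal safe set $\cA$, and let $\cB$ be the set of pieces that are not subgraphs of any graph in $\cA$. Every member of $\cF$ has a component in $\cB$, so $\cB$ is nonempty and every $\cB$-free graph is $\cF$-free. Moreover, for each $B\in\cB$ the set $\cA\cup\{B\}$ is not safe. So there is a member $F_B$ of $\cF$ in which every component with an edge is a subgraph of $B$ or of a graph in $\cA$.

Let $G_0$ be a $\cB$-saturated subgraph of $Q_n$ that meets the bound \eqref{connected}. Choose $v|\cA|$ disjoint $m$-dimensional subcubes of $Q_n$, and let $W$ be the set of their vertices. Delete every edge of $G_0$ that meets $W$, and plant $v$ copies of each graph in $\cA$, one in each of the chosen subcubes. Every connected subgraph of the result that has an edge lies in $G_0$ or in a planted copy. So the result is $\cB$-free, and hence $\cF$-free. Extend it to an $\cF$-saturated subgraph $G$ of $Q_n$.

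We claim that $G$ has only $O(n^{2v+1})$ edges outside $G_0$. The set $W$ has bounded size, and only $O(n^{2v+1})$ edges of $Q_n$ have an endpoint within distance $2v$ of a given vertex. So if the claim fails, we can greedily choose $v|\cB|$ edges of $E(G)\setminus E(G_0)$ that are at distance at least $2v$ from $W$ and from each other. For each chosen edge $e$, the graph $G_0+e$ contains a copy of a member of $\cB$ through $e$. These copies are connected and have at most $v$ vertices, so they are disjoint from each other and from $W$. In particular, they lie in $G$. Some $B\in\cB$ occurs at least $v$ times among them. These copies of $B$ and the planted graphs have room for all components of $F_B$ that have an edge, and any isolated vertices of $F_B$ can be placed on unused vertices. Thus $G$ contains $F_B$, a contradiction.

It follows that $e(G)\le e(G_0)+O(n^{2v+1})$. By \eqref{connected}, this is at most $4m(vn)^{2/3}2^n$ for large $n$.
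\end{proof}

\section{Discussion}

Theorem \ref{main} determines the limiting saturation density of every graph $F$ with an edge. The ratio $\sat(Q_n,F)/e(Q_n)$ tends to $0$ if $F$ is cubical, and it equals $1$ otherwise. The theorem does not determine the order of magnitude of $\sat(Q_n,F)$. Gandhi and Kim \cite{gk} proved a lower bound of order $2^n$ that applies to every connected $F$ with at least two edges, and this is the correct order for subcubes \cite{mns}. Is $\sat(Q_n,F)=O(2^n)$ for every cubical graph $F$? This would be the full hypercube analogue of the theorem of K\'aszonyi and Tuza, and we have not been able to prove or disprove it.

The exponent $2/3$ comes from balancing the two terms of $\alpha n+b$ when $\alpha$ has order $b^{-1/2}$. Better sieves would lower it, but not below $1/2$. Indeed, a sieve of dimension $b$ has maximum degree at most $b$, so it has an independent set containing at least a fraction $1/(b+1)$ of its vertices. Hence $\alpha>1/(b+1)$ and $\alpha n+b>2\sqrt n-1$. To go further, one would need to control the edges in the $b$ directions used by the sieve, which our count simply assumes are all present.

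The theorem of K\'aszonyi and Tuza also applies to infinite families, whereas our proof needs the girth of the sieve to exceed the order of every forbidden graph. We do not know whether $\sat(Q_n,\cF)=o(n2^n)$ for every infinite family $\cF$ of cubical graphs. Finally, one can ask the same questions in the grids $P_k^n$, whose weak saturation numbers were studied in \cite{mns}. The product step in Theorem \ref{reduction} makes sense there, but the quotient relies on the translation symmetry of the hypercube. Does every cubical graph have saturation density zero in $P_k^n$ for each fixed $k\ge3$?

\begin{thebibliography}{99}

\bibitem{as} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ap} M. Axenovich and M. Peji\'c, On high-girth layered graphs of large Tur\'an density in a hypercube, arXiv:2608.30544 (2026).

\bibitem{bfk} I. Benjamini, M. Fraczyk and G. Kun, Expander spanning subgraphs with large girth, arXiv:2012.15502.

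\bibitem{cg} S. Choi and P. Guan, Minimum critical squarefree subgraph of a hypercube, \emph{Congr. Numer.} 189 (2008), 57--64.

\bibitem{chung} F. R. K. Chung, Subgraphs of a hypercube containing no small even cycles, \emph{J. Graph Theory} 16 (1992), 273--286.

\bibitem{conlon} D. Conlon, An extremal theorem in the hypercube, \emph{Electron. J. Combin.} 17 (2010), R111.

\bibitem{survey} B. L. Currie, J. R. Faudree, R. J. Faudree and J. R. Schmitt, A survey of minimum saturated graphs, \emph{Electron. J. Combin.}, Dynamic Survey DS19 (2021).

\bibitem{dhz} S. Diskin, I. Hoshen and M. Zhukovskii, A jump of the saturation number in random graphs?, \emph{Random Structures Algorithms} (2025).

\bibitem{ehm} P. Erd\H{o}s, A. Hajnal and J. W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{fo} Z. F\"uredi and L. \"Ozkahya, On even-cycle-free subgraphs of the hypercube, \emph{J. Combin. Theory Ser. A} 118 (2011), 1816--1819.

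\bibitem{gk} K. Gandhi and C. Kim, Saturation number of trees in the hypercube, arXiv:1409.7983 (2014).

\bibitem{gm} A. Grebennikov and J. P. Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, \emph{J. Graph Theory} (2025).

\bibitem{jp} J. R. Johnson and T. Pinto, Saturated subgraphs of the hypercube, \emph{Combin. Probab. Comput.} 26 (2017), 52--67.

\bibitem{kt} L. K\'aszonyi and Zs. Tuza, Saturated graphs with minimal number of edges, \emph{J. Graph Theory} 10 (1986), 203--210.

\bibitem{ln} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{ms} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{mns} N. Morrison, J. A. Noel and A. Scott, Saturation in the hypercube and bootstrap percolation, \emph{Combin. Probab. Comput.} 26 (2017), 78--98.

\bibitem{pik} O. Pikhurko, The minimum size of saturated hypergraphs, \emph{Combin. Probab. Comput.} 8 (1999), 483--492.

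\bibitem{spencer} J. Spencer, Asymptotic lower bounds for Ramsey functions, \emph{Discrete Math.} 20 (1977), 69--76.

\end{thebibliography}

\end{document}
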